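\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Der}{\ensuremath{\partial}}
\newcommand{\E}{\ensuremath{\mathrm{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

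\title{Regular elimination in differential rings\\ and Gofen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Each component of a solution of a polynomial ODE system satisfies a scalar algebraic differential equation, but elimination may produce an equation that is singular at the initial point.
Gofen conjectured that a regular scalar equation always exists.
We prove this conjecture, together with its analogs for several independent variables and for control systems.
The proof rests on a finiteness theorem for differential subrings of differentially simple local rings.
Moreover, order and degree of the scalar equation admit computable bounds that depend only on the size and the degree of the system.
For a real solution, one equation can be chosen that is regular on the whole interval of existence.
Finally, we determine which solutions of linear ODEs with algebraic coefficients can be specified by regular equations at a given point.
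\end{abstract}


\section{Introduction}

Polynomial initial value problems are a standard way of specifying analytic functions by finitely many data.
They have the form
\begin{equation}\label{eq:system}
 x_i^\prime = p_i(t,x_1,\dots,x_m), \qquad x_i(t_0)=a_i, \qquad i=1,\dots,m,
\end{equation}
and their solutions can be expanded to any order by a recursion that never divides by zero.
If only one component $f=x_1$ is of interest, it is natural to eliminate the others.
This leads to a scalar equation
\begin{equation}\label{eq:scalar}
 f^{(n)} = \frac{P(t,f,\dots,f^{(n-1)})}{Q(t,f,\dots,f^{(n-1)})}
\end{equation}
with polynomials $P$ and $Q$.
We call it \emph{regular} at $t_0$ if the denominator does not vanish at the initial values of $f$.
Elimination does not guarantee regularity.
For example, $f=te^t$ satisfies $f^\prime=(1+t)f/t$, which together with $f(0)=0$ does not even determine $f$.
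Here, the defect is repaired by passing to $f^{\prime\prime}=2f^\prime-f$.
On the other hand, the entire function $(e^t-1)/t$ satisfies algebraic differential equations, but no equation \eqref{eq:scalar} that is regular at $0$, see \cite{Flanders2007,Gofen2008}.

Building on Moore \cite{Moore1966}, Gofen \cite{Gofen2009} used \eqref{eq:system} and \eqref{eq:scalar} to define two generalizations of Liouville's elementary functions, a vector version and a scalar version.
He conjectured that they agree, i.e.\ that every component of a solution of \eqref{eq:system} satisfies some equation \eqref{eq:scalar} that is regular at $t_0$.
Kiselman \cite{Kiselman} discussed the conjecture and showed that certain modifications of it are false.
To our knowledge, the conjecture itself has remained open.
In this paper, we prove it over every field of characteristic zero, even with $P$ and $Q$ independent of $t$.

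Algebraically, the components of the solution generate a finitely generated differential ring, and the derivatives of $f$ generate a subring of it.
This subring need not be finitely generated.
We show that it becomes a localization of a finitely generated algebra as soon as the functions that do not vanish at $t_0$ are inverted.
Besides finite generation of the larger ring, the proof only uses that a nonzero function has some derivative that is nonzero at $t_0$.
In particular, it applies to any finite number of derivations, which need not commute.

Components of solutions of \eqref{eq:system} have been studied under several names.
They are the Noetherian functions of \cite{GabrielovKhovanskii1998}, the constructible differentially algebraic series of \cite{BergeronReutenauer1990}, and the projectively polynomial functions of \cite{CarothersParkerSochackiWarne2005}.
The existence of a possibly singular scalar equation is classical, see \cite{Ritt1950,CarothersParkerSochackiWarne2005}, and \cite{WangSontag1992} for control systems.
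The equation obtained in this way is regular where its separant does not vanish, so the difficulty lies at the zeros of the separant.

On the algebraic side, the closest earlier work concerns differentially simple rings.
Seidenberg \cite{Seidenberg1967} proved that such rings are regular if they are localizations of finitely generated algebras in characteristic zero.
Lequain \cite{Lequain1971} studied their integral closures and showed that, without this finiteness assumption, they need not even be integrally closed.
For the rings considered here, finiteness is what has to be proved.

In Section~\ref{sec:taylor}, we introduce the algebraic setting and the two notions of elementary functions.
The finiteness theorem is proved in Section~\ref{sec:finiteness}.
In Section~\ref{sec:scalar}, we deduce Gofen's conjecture (Corollary~\ref{cor:Gofen}) and characterize the quotients of elementary functions that are elementary again.
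We then strengthen the conjecture in two directions.
First, finitely many computable families of equations cover all systems of a given size and degree with all their initial values.
Second, a real solution satisfies a single equation that is regular everywhere.
In Section~\ref{sec:linear}, we show that a solution of a linear ODE is elementary at a point precisely if its minimal equation over the algebraic functions has at most an apparent singularity there.

\paragraph{Conventions}
We fix a field $\cC$ of characteristic zero.
All rings are commutative $\cC$-algebras, derivations are $\cC$-linear, and transcendence degrees are taken over $\cC$.
A differential ring carries a finite set $\Delta$ of derivations.
We write $\Delta^*$ for the set of words over $\Delta$, which act by composition, and $|\theta|$ for the length of a word.
Subalgebras and ideals are called \emph{differential} if they are closed under $\Delta$.
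A \emph{finitely generated} differential subalgebra is always meant to be finitely generated as an algebra, without taking derivatives.

\section{Taylor rings}
\label{sec:taylor}

We start by isolating the properties of germs of analytic functions that will be needed.

\begin{definition}\label{def:taylor}
 Let $(\cR,\Delta)$ be a differential ring that is an integral domain and let $\E\colon\cR\to\cC$ be a homomorphism of $\cC$-algebras.
 We call $(\cR,\Delta,\E)$ a \emph{Taylor ring} with \emph{evaluation} $\E$ if the following conditions hold.
 \begin{enumerate}
  \item Every $a\in\cR$ with $\E a\neq0$ is invertible.
  \item For every nonzero $a\in\cR$, there is $\theta\in\Delta^*$ with $\E\theta a\neq0$.
 \end{enumerate}
\end{definition}

For any subalgebra $\cA$ of a Taylor ring $\cR$, we let
\[
 \cA_\E := \{a/b \mid a,b\in\cA,\ \E b\neq0\} \subseteq \cR.
\]
This is a local ring with maximal ideal $\cA_\E\cap\ker\E$ and residue field $\cC$.
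If $\cA$ is differential, then $\cA_\E$ is itself a Taylor ring.

\begin{example}\label{ex:series}
 The formal power series $\cC[[t_1,\dots,t_r]]$ form a Taylor ring, where $\Delta$ consists of the partial derivatives and $\E$ extracts the constant coefficient.
 For $r=1$, we write $\cC[[t]]$ and $\Der=\frac{d}{dt}$.
 Germs of real or complex analytic functions are identified with their Taylor series.
\qed
\end{example}

\begin{example}\label{ex:shuffle}
 The power series in noncommuting letters $z_0,\dots,z_s$ form a commutative local integral domain under the shuffle product.
 The map $\Der_i$ that sends a word $z_iv$ to $v$ and all other words to zero is a derivation.
 With $\E$ extracting the coefficient of the empty word, we obtain a Taylor ring whose derivations do not commute if $s\ge1$.
 Its elements encode series of nested integrals of input functions, see \cite{Fliess1981}.
\qed
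\end{example}

In this setting, Gofen's two notions take the following form.

\begin{definition}\label{def:elementary}
 Let $\cR$ be a Taylor ring and let $f\in\cR$.
 \begin{enumerate}
  \item We call $f$ \emph{vector elementary} if it lies in a finitely generated differential subalgebra of $\cR$.
  \item We call $f$ \emph{scalar elementary} if there is $n\ge1$ such that
  \[
   \theta f \in \cC[\eta f \mid \eta\in\Delta^*,\ |\eta|<n]_\E
  \]
  for all $\theta\in\Delta^*$ of length $n$.
 \end{enumerate}
\end{definition}

In $\cC[[t]]$, the first condition says that $f$ is a component of a solution of a system \eqref{eq:system} with $t_0=0$.
The second says that $f$ satisfies an equation \eqref{eq:scalar} that is regular at $0$ and does not contain $t$ explicitly.
Note that finitely many vector elementary elements always lie in a common finitely generated differential subalgebra.
By the following well-known observation, regular rational systems give nothing beyond polynomial ones.

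\begin{lemma}\label{lem:rational}
 Let $\cA$ be a finitely generated subalgebra of a Taylor ring such that $\cA_\E$ is closed under $\Delta$.
 Then, every $f\in\cA_\E$ is vector elementary.
\end{lemma}
\begin{proof}
 Let $\cA=\cC[x_1,\dots,x_m]$ and let $q\in\cA$ with $\E q\neq0$ be a common denominator of $f$ and of all $\Der x_i$ with $\Der\in\Delta$.
 Then, $\Der\cA\subseteq\cA[q^{-1}]$ and $\Der q^{-1}=-q^{-2}\Der q\in\cA[q^{-1}]$.
 So $\cA[q^{-1}]$ is a finitely generated differential subalgebra containing $f$.
\end{proof}

A \emph{connection} on an $\cR$-module $M$ assigns to each $\Der\in\Delta$ an additive map $\nabla\colon M\to M$ with $\nabla(av)=(\Der a)v+a\nabla v$ for all $a\in\cR$ and $v\in M$.
The next lemma is standard, cf.\ \cite[Prop.~8.8]{Katz1970}.

\begin{lemma}\label{lem:simple}
 Let $\cR$ be a Taylor ring.
 Then, $0$ and $\cR$ are its only differential ideals.
 Moreover, every finitely generated $\cR$-module with a connection is free.
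\end{lemma}
\begin{proof}
 By Definition~\ref{def:taylor}, some derivative of any nonzero element is invertible, which gives the first claim.
 Let $v_1,\dots,v_s$ be a generating set of minimal size of a module with connection.
 Let $I$ be the ideal generated by the coefficients of all relations $\sum_ja_jv_j=0$.
 By minimality, no such coefficient is invertible, so $I\subseteq\ker\E$.
 For $\Der\in\Delta$, write $\nabla v_j=\sum_lc_{j,l}v_l$.
 Applying $\nabla$ to a relation gives the relation
 \[
  \sum_l\Big(\Der a_l+\sum_ja_jc_{j,l}\Big)v_l=0,
 \]
 which shows $\Der a_l\in I$.
 Hence, $I$ is a proper differential ideal, and so $I=0$.
\end{proof}

Recall that the module $\Omega_{\cR}$ of K\"ahler differentials over $\cC$ has a connection given by the Lie derivatives
\begin{equation}\label{eq:Lie}
 \nabla(a\,db)=(\Der a)\,db+a\,d(\Der b).
\end{equation}
This yields a special case of Seidenberg's theorem \cite{Seidenberg1967}.

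\begin{corollary}\label{cor:regular}
 Let $\cA$ be a finitely generated differential subalgebra of a Taylor ring and let $\cS:=\cA_\E$.
 Then, $\Omega_\cS$ is free and $\cS$ is a regular local ring of dimension $\trdeg\Frac\cA$.
\end{corollary}
\begin{proof}
 Let $e:=\trdeg\Frac\cA$ and let $\fm$ be the maximal ideal of $\cS$.
 Since $\cS$ is the localization of an affine domain at a maximal ideal, we have $\dim\cS=e$.
 By Lemma~\ref{lem:simple}, $\Omega_\cS$ is free, and its rank is $e$ because the characteristic is zero.
 As the residue field is $\cC$, we have $\fm/\fm^2\cong\Omega_\cS/\fm\Omega_\cS$, so this space has dimension $e$.
\end{proof}

\section{Finiteness of differential subrings}
\label{sec:finiteness}

In this section, we consider a differential subalgebra $\cB$ of a ring $\cS$ as in Corollary~\ref{cor:regular}.
We first describe the ring $\cS\cap\Frac\cB$ and then show that it is no larger than $\cB_\E$.
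For the first step, we use Zariski's theorem on analytic normality: the completion of a local ring of an integrally closed affine domain over $\cC$ is an integral domain, see \cite[Ch.~VIII, \S13]{ZariskiSamuel1960}.

\begin{lemma}\label{lem:intersection}
 Let $\cA$ be a finitely generated differential subalgebra of a Taylor ring and let $\cB$ be a differential subalgebra of $\cS:=\cA_\E$.
 Let $F:=\Frac\cB$ and $d:=\trdeg F$.
 Then, there are $b_1,\dots,b_d\in\cB$ and a ring $\cN$ that is a finitely generated module over its subring $\cC[b_1,\dots,b_d]$ such that
 \[
  \cS\cap F=\cN_\E.
 \]
 Moreover, this local ring is regular of dimension $d$.
\end{lemma}
\begin{proof}
 Let $\fm$ be the maximal ideal of $\cS$ and let $M\subseteq\Omega_\cS$ be the submodule generated by all $db$ with $b\in\cB$.
 In characteristic zero, its rank is $d$.
 By \eqref{eq:Lie}, $M$ is closed under the connection, so $\Omega_\cS/M$ is free by Lemma~\ref{lem:simple}.
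 Hence, $M$ is a direct summand of the free module $\Omega_\cS$, and its image in $\Omega_\cS/\fm\Omega_\cS\cong\fm/\fm^2$ has dimension $d$.
 Subtracting constants, we obtain $b_1,\dots,b_d\in\cB\cap\fm$ that are linearly independent modulo $\fm^2$.
 By Corollary~\ref{cor:regular}, they extend to a regular system of parameters $b_1,\dots,b_d,y_1,\dots,y_s$ of $\cS$, and the completion of $\cS$ is the power series ring $\cC[[b,y]]$.
 In particular, $b_1,\dots,b_d$ is a transcendence basis of $F$.
\par
 Let $\cT:=\cS\cap F$.
 Every $g\in\cT$ satisfies a polynomial equation $G(b,g)=0$ such that the derivative of $G$ in its last argument does not vanish at $(b,g)$.
 Differentiating this equation in $\cC[[b,y]]$ with respect to $y_j$ shows that $g$ does not depend on $y_j$.
 Therefore,
 \begin{equation}\label{eq:Tinb}
  \cT\subseteq\cC[[b]].
 \end{equation}
\par
 As a subfield of $\Frac\cA$, the field $F$ is finitely generated, so it is a finite separable extension of $\cC(b)$.
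 Hence, the integral closure $\cN$ of $\cC[b]$ in $F$ is a finitely generated $\cC[b]$-module with $\Frac\cN=F$.
 The regular ring $\cS$ is integrally closed, which implies $\cN\subseteq\cT$ and then $\cN_\E\subseteq\cT$.
 By \eqref{eq:Tinb}, we obtain a local homomorphism $\cN_\E\to\cC[[b]]$.
 Its extension to the completion of $\cN_\E$ is surjective, since $\cN$ contains $b_1,\dots,b_d$.
 By Zariski's theorem, that completion is an integral domain of dimension $d$, so the surjection is an isomorphism.
 Thus, $\cN_\E$ is regular of dimension $d$ and $\cC[[b]]$ is faithfully flat over it.
\par
 Finally, write $g\in\cT$ as $u/v$ with $u,v\in\cN$.
 By \eqref{eq:Tinb} and faithful flatness, $u\in v\cC[[b]]\cap\cN_\E=v\cN_\E$, which proves $g\in\cN_\E$.
\end{proof}

Geometrically, the lemma provides one smooth branch of the space defined by $\cB$ through the point given by $\E$.
We still have to exclude further branches, which could come from solutions whose initial values tend to infinity.
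At this stage, $\cB_\E$ is not known to be Noetherian, so we work with its henselization instead of its completion.
We need the following facts, which hold for arbitrary local rings, see \cite[\S\S18.5--18.6]{EGA}.
The henselization $\cH$ of a local ring $\cR$ with maximal ideal $\fm$ is a filtered colimit of \'etale $\cR$-algebras.
It is a local ring with maximal ideal $\fm\cH$ and the same residue field as $\cR$.
Every $\cH$-algebra that is finitely generated as a module is a finite product of local rings.
For related results on integral extensions of differentially simple rings, see \cite{Lequain1971}.

\begin{lemma}\label{lem:unibranch}
 Let $\cR$ be a Taylor ring and let $F:=\Frac\cR$.
 Then, every ring $\cR^\prime$ with $\cR\subseteq\cR^\prime\subseteq F$ that is finitely generated as an $\cR$-module is local.
\end{lemma}
\begin{proof}
 Let $\fm:=\ker\E$, let $\cH$ be the henselization of $\cR$, and let $\cH_F:=\cH\otimes_\cR F$.
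 Since $\cH$ is flat over $\cR$, we have $\cR\subseteq\cH\subseteq\cH_F$.
 The ring $\cH_F$ is a filtered colimit of \'etale $F$-algebras, i.e.\ of finite products of fields.
 Consequently, it is reduced and each of its elements is the product of a unit and an idempotent.
\par
 Derivations extend uniquely to \'etale algebras, so $\Delta$ acts on $\cH$.
 By the Leibniz rule,
 \[
  I:=\{a\in\cH \mid \theta a\in\fm\cH \text{ for all }\theta\in\Delta^*\}
 \]
 is an ideal of $\cH$, and Definition~\ref{def:taylor} gives $I\cap\cR=0$.
 We claim that $I$ contains all zero divisors of $\cH$.
 If $ab=0$ and $\Der\in\Delta$, then $a\Der b=-b\Der a$ and hence
 \[
  (a\Der b)^2=-ab(\Der a)(\Der b)=0.
 \]
 Since $\cH$ is reduced, we get $a\Der b=0$ and, by induction, $a\theta b=0$ for all $\theta\in\Delta^*$.
 If $a\neq0$, none of the elements $\theta b$ can be invertible, so $b\in I$ as claimed.
\par
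 Suppose that $\cH_F$ has an idempotent $e\neq0,1$ and choose a nonzero $c\in\cR$ with $ce\in\cH$.
 Then, $ce$ and $c(1-e)$ are nonzero elements of $\cH$ with product zero.
 So both lie in $I$, and so does their sum $c$, in contradiction to $I\cap\cR=0$.
 Therefore, $\cH_F$ is a field.
\par
 By flatness, $\cH\otimes_\cR\cR^\prime$ is a subring of $\cH_F$ and hence an integral domain.
 It is also a finite product of local rings, so it is local.
 Its quotient by $\fm$ is $\cR^\prime/\fm\cR^\prime$.
 Since $\cR^\prime$ is integral over $\cR$, all of its maximal ideals contain $\fm$, and we conclude that there is only one.
\end{proof}

Combining the two lemmas, we obtain the main algebraic result.

\begin{theorem}\label{thm:finiteness}
 Let $\cA$ be a finitely generated differential subalgebra of a Taylor ring and let $\cB$ be any differential subalgebra of $\cA_\E$.
 Then, there is a finitely generated subalgebra $\cN\subseteq\cB_\E$ such that
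 \[
  \cB_\E=\cA_\E\cap\Frac\cB=\cN_\E.
 \]
 Moreover, $\cB_\E$ is a regular local ring of dimension $\trdeg\Frac\cB$.
\end{theorem}
\begin{proof}
 Let $F:=\Frac\cB$ and $\cT:=\cA_\E\cap F$, and choose $b_1,\dots,b_d$ and $\cN$ by Lemma~\ref{lem:intersection}.
 It only remains to show $\cT\subseteq\cB_\E$.
 Since $\cB_\E$ contains $\cC[b_1,\dots,b_d]$, the ring $\cB^\prime:=\cB_\E[\cN]\subseteq\cT$ is a finitely generated $\cB_\E$-module.
 By Lemma~\ref{lem:unibranch}, applied to the Taylor ring $\cB_\E$, it is local.
 Its maximal ideal has to be $\cB^\prime\cap\ker\E$, so all its elements with nonzero evaluation are invertible in $\cB^\prime$.
 Hence, $\cB^\prime\supseteq\cN_\E=\cT$.
\par
 Thus, $\cT$ is a finitely generated $\cB_\E$-submodule of $F$, and the conductor
 \[
  J:=\{c\in\cB_\E \mid c\cT\subseteq\cB_\E\}
 \]
 is a nonzero ideal of $\cB_\E$.
 As an intersection of differential rings, $\cT$ is closed under $\Delta$.
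 So, for $c\in J$, $g\in\cT$, and $\Der\in\Delta$, we have
 \[
  (\Der c)g=\Der(cg)-c\Der g\in\cB_\E.
 \]
 This shows that $J$ is differential.
 By Lemma~\ref{lem:simple}, we obtain $1\in J$.
\end{proof}

\begin{example}\label{ex:notfg}
 The localization in the theorem cannot be omitted.
 In $\cC[[t]]$, let $y:=e^t$ and $x:=\exp(e^t-1)$.
 These series are algebraically independent and satisfy $\Der x=xy$ and $\Der y=y$.
 The derivatives of $x$ generate the algebra $\cB=\cC[x,xy,xy^2,\dots]$, which is not finitely generated.
 However, $\E x=1$ implies $\cB_\E=\cC[x,y]_\E$.
\qed
\end{example}

\section{Regular scalar equations}
\label{sec:scalar}

We now return to the two notions in Definition~\ref{def:elementary}.

\begin{theorem}\label{thm:main}
 An element of a Taylor ring is vector elementary if and only if it is scalar elementary.
\end{theorem}
\begin{proof}
 For an element $f$ and $n\ge1$, let $\cB_n:=\cC[\eta f\mid|\eta|<n]$, and let $\cB$ be the union of these algebras.
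 If $f$ is scalar elementary, then some $(\cB_n)_\E$ is closed under $\Delta$ by the quotient rule, and Lemma~\ref{lem:rational} applies.
\par
 Conversely, let $f$ be vector elementary.
 By Theorem~\ref{thm:finiteness}, we have $\cB_\E=\cN_\E$ with a finitely generated algebra $\cN$.
 Since $\cB_\E$ is the increasing union of the rings $(\cB_n)_\E$, one of them contains $\cN$ and therefore also $\cN_\E$.
 For this $n$, all derivatives of $f$ lie in $(\cB_n)_\E$.
\end{proof}

From now on, we simply call such elements \emph{elementary}.
For ordinary differential equations, the theorem reads as follows.

\begin{corollary}[Gofen's conjecture]\label{cor:Gofen}
 Let $\cC$ be $\mathbb{R}$ or $\mathbb{C}$, let $p_i,q_i$ be polynomials over $\cC$, and let $x=(x_1,\dots,x_m)$ be the solution of
 \[
  x_i^\prime=\frac{p_i(t,x)}{q_i(t,x)}, \qquad x(t_0)=a,
 \]
 where $t_0\in\cC$, $a\in\cC^m$, and $q_i(t_0,a)\neq0$ for all $i$.
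 Then, for $f:=x_1$, there are $n\ge1$ and $P,Q\in\cC[Y_0,\dots,Y_{n-1}]$ such that
 \begin{equation}\label{eq:autonomous}
  Q(f,\dots,f^{(n-1)})\,f^{(n)}=P(f,\dots,f^{(n-1)})
 \end{equation}
 holds near $t_0$ and $Q(f(t_0),\dots,f^{(n-1)}(t_0))\neq0$.
\end{corollary}
\begin{proof}
 After a translation, we may assume $t_0=0$ and view the analytic germs $x_i$ in $\cC[[t]]$.
 The ring $\cC[t,x_1,\dots,x_m]_\E$ is closed under $\Der$, so $f$ is vector elementary by Lemma~\ref{lem:rational}.
 Now apply Theorem~\ref{thm:main}.
\end{proof}

Since a regular equation \eqref{eq:scalar} is equivalent to a rational system of this kind, it makes no difference whether $t$ is allowed in the scalar equation.

\begin{remark}
 Theorem~\ref{thm:main} also covers the other examples from Section~\ref{sec:taylor}.
 In $\cC[[t_1,\dots,t_r]]$, it states that, for a Noetherian function of several variables, all partial derivatives of some order are rational functions of those of lower order, with denominators that do not vanish at the origin.
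\par
 Next, consider a control system given by polynomial vector fields $g_0,\dots,g_s$, a polynomial output $h$, and an initial state $a$.
 To a polynomial $p$, assign the series whose coefficient at the word $z_{i_1}\cdots z_{i_k}$ is $(g_{i_k}\cdots g_{i_1}p)(a)$.
 This is a homomorphism into the ring of Example~\ref{ex:shuffle} that turns $g_i$ into $\Der_i$, see \cite{Fliess1981}.
 So the generating series of the system, i.e.\ the image of $h$, is vector elementary.
 By the theorem, it is also generated by a rational system that is regular at its initial state and whose states correspond to finitely many iterated Lie derivatives of $h$.
\qed
\end{remark}

The conclusion of Corollary~\ref{cor:Gofen} has the following limitations.

\begin{example}\label{ex:denominator}
 One cannot require $Q=1$, even if $t$ is allowed in $P$.
 For $f=\sqrt{1+t}$, each $f^{(n)}$ with $n\ge2$ is a polynomial in $f^\prime$, so denominators can sometimes be avoided by raising the order.
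 For the series $x$ in Example~\ref{ex:notfg}, this is impossible: $t,x,y$ are algebraically independent, and the terms of degree one in $x$ of any element of $\cC[t,x,\Der x,\dots,\Der^{n-1}x]$ have degree less than $n$ in $y$, whereas $\Der^nx$ contains $xy^n$.
\qed
\end{example}

\begin{example}\label{ex:initial}
 The equation has to depend on the initial values, cf.\ \cite{Kiselman}.
 The system $x_1^\prime=x_1x_2$, $x_2^\prime=0$ has the first component $f=ae^{bt}$.
 If one equation \eqref{eq:autonomous} holds for all $a$ and $b$, then
 \[
  Q(a,ab,\dots,ab^{n-1})\,ab^n=P(a,ab,\dots,ab^{n-1}).
 \]
 Comparing the coefficients of $ab^n$ gives $Q(0,\dots,0)=0$, so the equation is singular for $a=0$.
\qed
\end{example}

Theorem~\ref{thm:finiteness} also explains the phenomenon observed for $(e^t-1)/t$ in \cite{Flanders2007,Gofen2008}.
A quotient of the form $0/0$ is elementary only if the zero of the denominator can be cancelled algebraically.

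\begin{corollary}\label{cor:quotient}
 Let $\cR$ be a Taylor ring and let $\cB$ be the subalgebra generated by finitely many elementary elements and their derivatives.
 Then, $g\in\cR\cap\Frac\cB$ is elementary if and only if $g\in\cB_\E$.
\end{corollary}
\begin{proof}
 The algebra $\cB$ lies in a finitely generated differential subalgebra $\cA$, and all elements of $\cB_\E\subseteq\cA_\E$ are elementary by Lemma~\ref{lem:rational}.
 If $g$ is elementary, we can choose $\cA$ to contain $g$ as well.
 Then, $g\in\cA_\E\cap\Frac\cB=\cB_\E$.
\end{proof}

\begin{example}
 Let $u_1,\dots,u_s\in\cC[[t]]$ be algebraically independent such that $\cC[u_1,\dots,u_s]$ is closed under $\Der$, and let $U,V$ be coprime polynomials with $U(u)/V(u)\in\cC[[t]]$.
 By the corollary and unique factorization, this quotient is elementary if and only if $\E V(u)\neq0$.
 For instance, $t/(e^t-1)$ and $\tan(t)/t$ are not elementary at $0$.
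\qed
\end{example}

\subsection{Uniform bounds}

By Example~\ref{ex:initial}, one equation does not suffice for all initial values.
Nevertheless, finitely many families of equations do, because Theorem~\ref{thm:main} holds over every field of characteristic zero.
Adding $t$ as an unknown, we may restrict to autonomous systems and $t_0=0$.

We fix $m$ and $\delta$ and let $w$ be a tuple of indeterminates consisting of the initial values $a_1,\dots,a_m$ and the coefficients of $m$ polynomials $p_1,\dots,p_m$ of degree at most $\delta$ in $X_1,\dots,X_m$.
With the derivation $D:=\sum_ip_i\frac{\partial}{\partial X_i}$ of $\mathbb{Q}[w,X]$, the first component of the solution is
\[
 f_w:=\sum_{j\ge0}(D^jX_1)|_{X=a}\,\frac{t^j}{j!}\in\mathbb{Q}[w][[t]].
\]

\begin{theorem}\label{thm:uniform}
 Given $m$ and $\delta$, one can compute finitely many triples $(n,P,Q)$ with $n\ge1$ and $P,Q\in\mathbb{Q}[w,Y_0,\dots,Y_{n-1}]$ that have the following property.
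 For every field $\cC$ of characteristic zero and every value $w_0$ of $w$ in $\cC$, one of the triples specializes to an equation \eqref{eq:autonomous} that is satisfied by $f_{w_0}$ and is regular at $0$.
 In particular, order and degree of a regular scalar equation are bounded by a computable function of $m$ and $\delta$.
\end{theorem}
\begin{proof}
 For a triple $(n,P,Q)$, we define
 \begin{align*}
  G&:=Q(w,X_1,\dots,D^{n-1}X_1)\,D^nX_1-P(w,X_1,\dots,D^{n-1}X_1),\\
  q&:=Q(w,X_1,\dots,D^{n-1}X_1)|_{X=a}.
 \end{align*}
 We say that the triple is \emph{suitable} for a prime ideal $\fp\subset\mathbb{Q}[w]$ if $q\notin\fp$ and $(D^jG)|_{X=a}\in\fp$ for all $j\ge0$.
 In this case, it specializes to a regular equation for $f_{w_0}$ at every zero $w_0$ of $\fp$ with $q(w_0)\neq0$.
 Every prime ideal has a suitable triple: apply Theorem~\ref{thm:main} to the image of $f_w$ over the field $\Frac(\mathbb{Q}[w]/\fp)$, clear denominators, and lift the coefficients to $\mathbb{Q}[w]$.
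\par
 Suitability can be decided by the usual ascending chain argument, cf.\ \cite{NovikovYakovenko1999}.
 Using Gr\"obner bases, we find $k$ such that $D^{k+1}G$ lies in the ideal $(G,\dots,D^kG)$ of $\mathbb{Q}[w,X]$.
 This ideal is then closed under $D$, so only $j\le k$ needs to be tested.
 Hence, a suitable triple for $\fp$ can be found by enumeration.
\par
 We start with $\fp=0$ and, after finding a suitable triple for $\fp$, we continue with each of the finitely many minimal prime ideals over $\fp+(q)$, which can be computed.
 They have smaller dimension than $\fp$, so the process terminates.
 Every zero of $\fp$ is either covered by the triple found or is a zero of one of these ideals, which proves the claim.
\end{proof}

The proof does not give a bound in closed form.
The following example shows that any bound on the order is at least exponential in $m$.

\begin{example}
 The least order of a regular equation \eqref{eq:scalar} for $f=t^ke^t$ at $0$ is $k+1$.
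 Indeed, $(\Der-1)^{k+1}f=0$.
 Since $e^t\mapsto2e^t$ defines a differential automorphism of $\cC[t,e^t]$, every equation satisfied by $f$ is also satisfied by $2f$.
 For $n\le k$, these two series have the same initial values, so the equation cannot be regular.
\par
 Now, for $\delta\ge2$, consider the system of $m=s+2$ equations
 \[
  u_1^\prime=1,\quad u_2^\prime=u_1^\delta,\quad\dots,\quad u_s^\prime=u_{s-1}^\delta,\quad y^\prime=y,\quad f^\prime=f+u_sy
 \]
 with $y(0)=1$ and all other initial values zero.
 Then, $f$ is a nonzero multiple of $t^ke^t$ with $k=1+\sum_{j=0}^{s-1}\delta^j$.
 So every regular scalar equation for $f$ has order greater than $\delta^{m-3}$.
\qed
\end{example}

\subsection{Equations on the whole domain}

So far, regularity was required at one point only.
Since the components of a solution generate a Noetherian ring, finitely many equations suffice for all points, even if the domain is unbounded.

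\begin{theorem}\label{thm:global}
 Let $\cC$ be $\mathbb{R}$ or $\mathbb{C}$, let $U\subseteq\cC$ be open and connected, and let $f$ be a component of a solution $x\colon U\to\cC^m$ of a polynomial system \eqref{eq:system} over $\cC$.
 Then, $f$ satisfies finitely many equations \eqref{eq:autonomous} of the same order such that, at every point of $U$, at least one of them is regular.
 If $\cC=\mathbb{R}$, then $f$ satisfies a single equation \eqref{eq:autonomous} that is regular at every point of $U$.
\end{theorem}
\begin{proof}
 For each $z\in U$, Corollary~\ref{cor:Gofen} gives an equation with data $(n_z,P_z,Q_z)$ that is regular at $z$.
 By the identity theorem, it holds on all of $U$.
 The functions $q_z:=Q_z(f,\dots,f^{(n_z-1)})$ lie in the Noetherian ring $\cC[t,x_1,\dots,x_m]$ of functions on $U$ and have no common zero.
 The ideal generated by all of them is generated by the $q_z$ with $z$ in a finite set $Z$, so these have no common zero either.
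 Differentiating \eqref{eq:autonomous} yields an equation of order $n+1$ with the same $Q$.
 Hence, we may assume that all $n_z$ with $z\in Z$ are equal.
\par
 For $\cC=\mathbb{R}$, we take $Q:=\sum_{z\in Z}Q_z^2$ and $P:=\sum_{z\in Z}Q_zP_z$.
 Then, \eqref{eq:autonomous} holds and its leading coefficient $\sum_{z\in Z}q_z^2$ is positive on $U$.
\end{proof}

\section{Linear differential equations}
\label{sec:linear}

Many special functions are defined as power series solutions of a linear ODE at a singular point.
One may ask whether such a singularity can be avoided by using a nonlinear equation or system instead.
In this section, we answer this question completely.
We work in $\cC[[t]]$ and denote by $\cK$ the field of all Laurent series in $\cC((t))$ that are algebraic over $\cC(t)$.
We first recall that algebraic power series are elementary, cf.\ \cite{BergeronReutenauer1990}.

\begin{lemma}\label{lem:algebraic}
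 Every $c\in\cK\cap\cC[[t]]$ is elementary.
\end{lemma}
\begin{proof}
 The ring $\cC(t,c)\cap\cC[[t]]$ is closed under $\Der$ and is a valuation ring of the field $\cC(t,c)$.
 So it contains the integral closure $\cN$ of $\cC[t]$ in that field, which is a finitely generated Dedekind domain.
 It dominates the discrete valuation ring $\cN_\E$ and hence is equal to it.
 Now Lemma~\ref{lem:rational} applies.
\end{proof}

In the following proof, we produce solutions of a linear equation by forming Taylor series with respect to linear functionals that need not be multiplicative.
For Taylor expansions with such generalized evaluations, see \cite{RaabRegensburger}.

\begin{theorem}\label{thm:linear}
 Let $f\in\cC[[t]]$ be a nonzero solution of a linear differential equation over $\cK$ and let $L$ be the monic operator of least order $\ell$ with coefficients in $\cK$ and $Lf=0$.
 Then, $f$ is elementary if and only if $L$ has $\ell$ solutions in $\cC[[t]]$ that are linearly independent over $\cC$.
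\end{theorem}
\begin{proof}
 Let $V\subseteq\cC[[t]]$ be the space of power series solutions of $L$ and let $v:=\dim V\le\ell$.
 First, assume $v=\ell$ and let $z_1,\dots,z_\ell$ be a basis of $V$.
 There are $i_1,\dots,i_\ell$ such that the matrix $(\E\Der^{i_k}z_l)_{k,l}$ is invertible, so $Z:=(\Der^{i_k}z_l)_{k,l}$ is invertible over $\cC[[t]]$.
 It follows that $\Der^{i_1},\dots,\Der^{i_\ell}$ are linearly independent over $\cK$ modulo left multiples of $L$, and hence form a basis of the quotient.
 So, for every $j\ge0$, there are $c_{j,k}\in\cK$ with
 \[
  \Der^jz=\sum_{k=1}^\ell c_{j,k}\Der^{i_k}z \qquad\text{for all }z\in V.
 \]
 By invertibility of $Z$, the $c_{j,k}$ are power series.
 By Lemma~\ref{lem:algebraic}, those with $j\in\{0,i_1+1,\dots,i_\ell+1\}$ lie in a finitely generated differential subalgebra $\cA$.
 Then, $\cA[\Der^{i_1}f,\dots,\Der^{i_\ell}f]$ is closed under $\Der$ and contains $f$.
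\par
 Conversely, let $f$ be elementary.
 Choose $s$ such that $t^sL$ has power series coefficients, and choose a finitely generated differential subalgebra $\cA$ that contains them as well as $t$ and $f$.
 By Corollary~\ref{cor:regular}, $\cS:=\cA_\E$ is a regular local ring.
 Its maximal ideal $\fm$ satisfies $\Der(\fm^2)\subseteq\fm$, so $t\notin\fm^2$ and there is a regular system of parameters $t,y_1,\dots,y_e$.
 This is a transcendence basis of $K:=\Frac\cS$.
 The ring $\cW:=\cS/t\cS$ is a regular local domain in which the residues $\bar y_1,\dots,\bar y_e$ are algebraically independent.
 We consider the homomorphism of differential rings
 \[
  \tau\colon\cS\to\cW[[t]],\qquad \tau(a):=\sum_{j\ge0}\overline{\Der^ja}\,\frac{t^j}{j!}.
 \]
 It satisfies $\tau(t)=t$.
 Applying the map $\cW\to\cC$ induced by $\E$ to the coefficients of $\tau(a)$ gives back $a$.
 So $\tau$ is injective and extends to an embedding of $K$ into $(\Frac\cW)((t))$.
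\par
 Next, we show that $\tau$ is the identity on $K_0:=K\cap\cK$.
 It suffices to consider $c\in K_0$ that is integral over $\cC[t]$, and such an element lies in the integrally closed ring $\cS$.
 Its minimal polynomial has coefficients in $\cC[t]$ and factors as $(Y-c)H(Y)$ with $H\in\cC[[t]][Y]$ and $H(c)\neq0$.
 Therefore, $(\tau(c)-c)H(\tau(c))=0$ in the integral domain $\cW[[t]]$.
 The second factor is nonzero, since evaluating its coefficients gives $H(c)$.
 Hence, $\tau(c)=c$.
\par
 In particular, $t^sL\tau(f)=0$.
 Any $\cC$-linear functional $\lambda\colon\cW\to\cC$, applied to coefficients, gives a $\cC[[t]]$-linear map $\cW[[t]]\to\cC[[t]]$ that commutes with $\Der$.
 Thus, $\lambda\tau(f)\in V$ for all $\lambda$.
 The Wronskian of an unknown function and a basis of $V$ defines a nonzero operator $M$ of order $v$ with coefficients in $\cC[[t]]$ that annihilates $V$.
 Then, $\lambda M\tau(f)=0$ for all $\lambda$, which means $M\tau(f)=0$.
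 So $\tau(f),\dots,\tau(\Der^vf)$ are linearly dependent over $\cC((t))$.
\par
 The elements $\tau(y_1),\dots,\tau(y_e)$ are algebraically independent over $\cC((t))$.
 Indeed, a relation could be scaled to have coefficients in $\cC[[t]]$ that are not all divisible by $t$, and setting $t=0$ would give a relation among the $\bar y_i$ over $\cC$.
 Hence, the fields $\tau(K)$ and $\cC((t))$ are free over $K_0$.
 Since $K_0$ is algebraically closed in $K$ and the characteristic is zero, $\tau(K)$ is a regular extension of $K_0$.
 A regular extension is linearly disjoint from any extension from which it is free, see \cite[Ch.~VIII, \S4]{Lang2002}.
 Consequently, $f,\dots,\Der^vf$ are linearly dependent over $K_0\subseteq\cK$, and minimality of $L$ gives $\ell\le v$.
\end{proof}

\begin{example}
 Let $\cC=\mathbb{C}$.
 The entire functions $\sin(t)/t$, $\cos\sqrt{t}$, and the Bessel functions $J_k(t)$ with integer $k\ge0$ satisfy
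 \[
  tf^{\prime\prime}+2f^\prime+tf=0,\qquad 4tf^{\prime\prime}+2f^\prime+f=0,\qquad t^2f^{\prime\prime}+tf^\prime+(t^2-k^2)f=0,
 \]
 respectively.
 Each of them has infinitely many zeros, so $f^\prime/f$ is not algebraic and these equations have least order over $\cK$.
 The Wronskians of two independent solutions are nonzero multiples of $t^{-2}$, $t^{-1/2}$, and $t^{-1}$, none of which is a power series.
 Hence, these functions are not components of any rational system that is regular at $0$.
 In contrast, the equation $tf^{\prime\prime}-2f^\prime+tf=0$ has the two power series solutions $\sin t-t\cos t$ and $\cos t+t\sin t$.
 Both satisfy the regular equation $(\Der^2+1)^2f=0$.
\qed
\end{example}

\end{document}
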